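\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\T}{\overline{\mathcal T}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\bm}{\mathbf m}
\newcommand{\Car}{\mathsf C}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lr}{\Lambda^{(r)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
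\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\addtocounter{section}{-1}

\title[Stable Tango Maps]{Stable Tango Maps and the Enumerative Meaning of Spin Gromov--Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce the stack of stable Tango maps to a smooth projective variety $V$ of characteristic $p$. It depends on a power $r$ of $p$. For $r=p$, the domain of a Tango map carries an exact differential whose divisor is prescribed modulo $p$.

We prove that the virtual fundamental classes of these stacks, with no further class inserted, form a cohomological field theory. After an explicit rescaling, it is the tensor product of the Gromov--Witten theory of $V$ and Witten's $r$-spin theory. The underlying identity holds in the Chow group of the stack of stable maps, in every genus. For prime powers $r$ and targets with good reduction, this gives the enumerative interpretation of spin Gromov--Witten invariants requested by Jarvis, Kimura and Vaintrob.

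For $r=p$, the reduction of Witten's class is a positive multiple of the fundamental class of the moduli space of Tango curves, and the genus zero invariants of homogeneous spaces are given by actual counts of curves. We work out an example with $r=3$ and $V=\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that spin Gromov--Witten invariants count curves in positive characteristic. Let us first recall these invariants. Fix an integer $r\ge2$ and an $n$-tuple $\bm$ with $0\le m_i\le r-2$. An $r$-spin structure of type $\bm$ on a pointed curve $(C,z_1,\dots,z_n)$ of genus $g$ is an $r$-th root of
\[
K=\omega_C\Bigl(-\sum m_iz_i\Bigr).
\]
The moduli space of stable $r$-spin curves carries Witten's class $c^{1/r}$, of codimension
\[
D=\frac1r\Bigl((r-2)(g-1)+\sum m_i\Bigr).
\]
Its normalized push-forwards $\Lr_{g,n}(\bm)$ to $\M_{g,n}$ form a cohomological field theory (CohFT) whose state space has a basis $e_0,\dots,e_{r-2}$ \cite{Wi,JKV1}.

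Jarvis, Kimura and Vaintrob \cite{JKV} coupled this theory to a smooth complex projective variety $V$, by inserting $c^{1/r}$ on a stack of stable $r$-spin maps. Their main result \cite[Theorems 4.8 and 5.8]{JKV} identifies the resulting CohFT with $\Lambda^V\otimes\Lr$, where $\Lambda^V$ is the Gromov--Witten theory of $V$. A spin structure imposes no condition on a stable map, so the factor $\Lr$ comes from the inserted class. They asked whether the invariants of such tensor products have an enumerative meaning, as ordinary Gromov--Witten invariants do.

Much has been learned since. The class $c^{1/r}$ has been constructed in all genera \cite{PV,Ch1,Mo,FJR,CLL}, its descendant integrals are known \cite{FSZ}, and there are tautological formulas for $\Lr$ in cohomology \cite{PPZ1,PPZ2}. Chiodo and Zvonkine \cite{CZ} treated twisted invariants of spin maps. Closest to an enumerative description are the works of Polishchuk \cite{Po} and of Chen, Janda, Ruan and Sauvaget \cite{CJRS}. They relate $c^{1/r}$ to spin structures that have a section, and these enter as a correction to a Chern class. The class itself is not effective: in genus one it takes the value $1-r$ on the trivial spin structure.
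\medskip

Suppose now that $r$ is a power of a prime $p$. In characteristic $p$, the Cartier operator gives an equation that a spin structure may or may not satisfy. We call its solutions \emph{Tango structures}. For $r=p$, a Tango structure on a smooth curve is given by a rational function $f$ with
\[
\operatorname{div}(df)\equiv\sum m_iz_i\pmod p.
\]
Such curves go back to Tango \cite{Ta} and underlie Raynaud's counterexamples to Kodaira vanishing \cite{Ra}. Wakabayashi \cite{Wa} constructed their compactified moduli stack and proved that it is smooth. We know of no earlier link between this stack and Witten's class.

For any smooth projective $V$ in characteristic $p$, we construct a stack $\T_{g,\bm}(V,\beta)$ of stable maps with a Tango structure. It has a virtual fundamental class and a finite morphism $t$ to $\M_{g,n}(V,\beta)$. Our main result, Theorem~\ref{thm:main}, is the equality
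\begin{equation}\label{eq:main}
t_*[\T_{g,\bm}(V,\beta)]^\vir=r^D\,\st^*\Lr_{g,n}(\bm)\cap[\M_{g,n}(V,\beta)]^\vir
\end{equation}
in the rational Chow group, where $\st$ is the stabilization morphism to $\M_{g,n}$. So the tensor product theorem holds for Tango maps \emph{without any inserted class}. If $V$ is the reduction of a complex variety, the spin Gromov--Witten invariants of the latter, with descendants and in all genera, are $r^{-D}$ times virtual numbers of Tango curves in $V$.

For $r=p$ we get more. The reduction of $p^D\Lambda^{(p)}_{g,n}(\bm)$ is the push-forward of the fundamental class of a smooth stack, so it is effective. If $V$ is a homogeneous space, then $p^D$ times a genus zero invariant is the number, with positive multiplicities, of rational curves that meet given Schubert varieties at points $z_i$ for which $\prod(z-z_i)^{m_i}dz$ is exact.

We do not obtain an enumerative interpretation when $r$ has two distinct prime factors; Remark~\ref{rem:limit} explains the obstacle. The integrality of $r^D\Lr_{0,n}$, which such an interpretation would predict, is proved for every $r$.
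\medskip

Section~1 collects facts on Euler classes, twisted curves and Witten's class. Section~2 constructs the moduli of Tango structures. In Section~3 we extend Witten's class to mixed characteristic and compute its reduction. Section~4 contains the tensor product theorem and its consequences, and Section~5 an example.

\section{Preliminaries}

We assume throughout that $r$ divides $2g-2-\sum m_i$, since otherwise all our moduli spaces are empty. Then $D$ is a nonnegative integer. Chow groups have rational coefficients. We write $\pi$ for the projection of a family of curves and $\int$ for the trace $R^1\pi_*\omega\to\co$.

\subsection{Localized Euler classes}

A section $v$ of a vector bundle $H$ on a scheme $X$ has a zero scheme $Z(v)$ and a localized Euler class $e(H,v):A_*(X)\to A_*(Z(v))$. For $X$ of pure dimension, $e(H,v)[X]$ is the intersection of the normal cone of $Z(v)$ with the zero section of $H|_{Z(v)}$. This operation commutes with proper push-forward, flat pull-back, Gysin maps, and specialization over a discrete valuation ring \cite[Chapters 6, 14, 20]{Fu}. If $0\to H'\to H\to H''\to0$ is exact and $v''$ is the image of $v$, then
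\begin{equation}\label{eq:whitney}
e(H,v)=e\bigl(H',v|_{Z(v'')}\bigr)\,e(H'',v'').
\end{equation}

Let $E=[A_0\xrightarrow{\delta}A_1]$ be a complex of vector bundles in degrees $0$ and $1$. On the bundle $\PP(A_0)$ of lines, let $s$ be the tautological section of $A_0(1)$. The zero scheme of $\delta s$ parametrizes lines in $H^0(E)$. We denote it by $\rho:\PP(E)\to X$ and put
\[
[\PP(E)]^\vir=e(A_1(1),\delta s)[\PP(A_0)].
\]
This is a virtual pull-back of $[X]$ \cite{Ma}, and it does not depend on the resolution of $E$.

\begin{lm}\label{lm:frob}
Let $X$ have characteristic $p$, let $\Phi$ be its $q$-th power absolute Frobenius, and let $\rk A_1-\rk A_0=D$. Define $\mathrm{Fr}:\PP(E)\to\PP(\Phi^*E)$ by $s\mapsto\Phi^*s$. Then
\[
c_D(-\Phi^*E)=q^Dc_D(-E),\qquad
\mathrm{Fr}_*[\PP(E)]^\vir=q^{-D-1}[\PP(\Phi^*E)]^\vir.
\]
\end{lm}

\begin{proof}
Frobenius raises line bundles and their sections to the $q$-th power. By the splitting principle and \eqref{eq:whitney}, this gives the first formula and shows that the localized Euler class of $\Phi^*(\delta s)$ is $q^{\rk A_1}$ times that of $\delta s$. The section $\Phi^*(\delta s)$ is the pull-back of the equation of $\PP(\Phi^*E)$ along $\PP(A_0)\to\PP(\Phi^*A_0)$. That map is finite and flat of degree $q^{\rk A_0-1}$.
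\end{proof}

\subsection{Twisted curves}\label{sec:twisted}

Let $\fC\to\fM$ be the universal prestable $n$-pointed curve of genus $g$ over $\ZZ$. In both stacks the singular curves form a normal crossings divisor, the \emph{boundary}. Taking $r$-th roots of its local branches gives the universal \emph{$r$-twisted curve} $\fC(r)\to\fM(r)$ \cite{AOV,Ch2}. Near a node, an $r$-twisted curve $\cC$ has the form $[\{xy=\tau\}/\mu_r]$, with weights $1$ and $-1$. The markings are not twisted. Since $\mu_r$ is linearly reductive in every characteristic, cohomology can be computed on the coarse curve $C$. The dualizing sheaf is the pull-back of $\omega_C$.

Call a line bundle $L$ on $\cC$ \emph{admissible} if $L^r$ and $K$ have the same degree on every component of every geometric fiber. Then $\chi(L)=-D$, as one sees by smoothing the curve. Over an algebraically closed field, the possible characters of $L$ at the nodes form a torsor under $H_1(\Gamma,\ZZ/r)$, where $\Gamma$ is the dual graph. The admissible bundles with given characters form a torsor under the generalized Jacobian $J$ of $C$. We shall use repeatedly that a nonzero section of a line bundle of multidegree zero vanishes nowhere.

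Let $\cC\to B$ be an $r$-twisted curve over a noetherian scheme, with $n\ge1$, and let $\lambda$ be an $r$-th root of $z_1^*K$. Let $P\to B$ parametrize admissible bundles $L$ with an isomorphism $z_1^*L\cong\lambda$. The bundle $M=K\otimes L^{-r}$ descends to $C$, has multidegree zero, and is trivialized along $z_1$.

\begin{lm}\label{lm:P}
The space $P$ is smooth over $B$ of relative dimension $g$. The map $P\to J$, $L\mapsto M$, is finite and flat of degree $r^{2g}$.
\end{lm}

\begin{proof}
The Picard stack of $\cC$ is algebraic and smooth, so $P$ is a smooth algebraic space. It is of finite type by the description of its fibers. Over a discrete valuation ring, suppose that a bundle of multidegree zero is trivial on the generic fiber. A generator of its module of sections is nonzero on the special fiber, and so trivializes it. Hence $P$ is separated.

On a geometric fiber with $b=b_1(\Gamma)$, the map $P\to J$ consists of $r^b$ translates of the isogeny $-r$, which has degree $r^{2g-b}$. So the map is flat and quasi-finite of constant degree. It is therefore finite \cite[II.1.19]{DR}.
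\end{proof}

In particular $P$, like $J$, is quasi-projective over $B$ \cite[\S9.4]{BLR}. Since $M(-z_1)$ has no sections on any fiber,
\[
H=R^1\pi_*M(-z_1)
\]
is a vector bundle of rank $g$ on $P$. Let $v$ be the section of $H$ that is the coboundary of $1\in z_1^*M$. Then $R\pi_*M=[\co\xrightarrow{v}H]$, and $S=Z(v)$ is the locus where $M$ is trivial. It is finite and flat of degree $r^{2g}$ over $B$, so $v$ is a regular section. On $S$ we have an isomorphism $a:L^r\to K$, normalized along $z_1$.

\subsection{Witten's class}\label{sec:witten}

In characteristic zero, let $\epsilon:\M^{1/r}_{g,\bm}\to\M_{g,n}$ be the stack of stable $r$-twisted curves with a root $L^r\cong K$. It has degree $r^{2g-1}$; see \cite{AJ,Ch2} for the comparison with the model of \cite{JKV}. Write $R\pi_*L=[A_0\xrightarrow{\delta}A_1]$, and let $X\subset A_0$ be the zero scheme of $\delta$. At $s\in X$, the formula
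\[
\sigma(\dot s)=\int r\,s^{r-1}\dot s
\]
defines a map $\sigma:A_1|_X\to\co$, which is onto where $s\ne0$.

We use the localized Gysin map $0^!_\sigma$ of Kiem and Li \cite{KL}. It commutes with proper push-forward, and on cycles over $\{s=0\}$ it is the usual Gysin map. If, after a proper base change, $\sigma$ has image $\co(-\Delta)$ for a Cartier divisor $\Delta$, then $0^!_\sigma$ sends a cycle $\zeta$ in the kernel bundle $A_1'$ to $-\Delta\cdot0^!_{A_1'}\zeta$. By \cite{CLL}, the class of Polishchuk and Vaintrob and its CohFT are
\[
c^{1/r}=(-1)^D\,0^!_\sigma[C_XA_0],\qquad \Lr_{g,n}(\bm)=r^{1-g}\epsilon_*c^{1/r},
\]
where $C_XA_0$ is the normal cone. With this sign, $c^{1/r}=c_D((R^1\pi_*L)^\vee)$ in genus zero. Adding a point with $m=0$ pulls the class back.

These cycles are defined over $\QQ$. We also write $\Lr_{g,n}(\bm)$ for the specialization to $\M_{g,n}\otimes\FF_p$. Since $\M_{g,n}$ is smooth and proper over $\ZZ$, specialization does not change the class in $\ell$-adic cohomology, for $\ell\ne p$.

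\section{Tango Structures and Their Moduli}

In this section $r=p^k$, and all schemes and stacks are over $\FF_p$. We write $\Phi$ for the $r$-th power absolute Frobenius and $\Car$ for the $k$-th iterate of the Cartier operator.

\subsection{Tango structures on smooth curves}

\begin{df}\label{df:smooth}
A \emph{Tango structure} of order $r$ and type $\bm$ on a smooth pointed curve over an algebraically closed field is a nonzero rational differential $\alpha$, up to multiplication by $r$-th powers of rational functions, such that
\[
\operatorname{div}\alpha\equiv\sum m_iz_i\pmod r\qquad\text{and}\qquad\Car\alpha=0.
\]
\end{df}

In a local coordinate $x$, the second condition says that $\alpha$ has no terms $x^idx$ with $i\equiv-1\pmod r$. For $r=p$ it says that $\alpha$ is exact.

\begin{ex}\label{ex:line}
On $\PP^1$, with all $z_i$ finite, the only candidate is $\alpha=\prod(z-z_i)^{m_i}dz$. The equation $\Car\alpha=0$ is the vanishing of $D$ of its coefficients.
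\end{ex}

\begin{ex}
Let $r=p$ and $\bm=0$. On an ordinary elliptic curve, the first condition has $p$ solutions. The invariant differential is not exact, and the other $p-1$ solutions are. This agrees with $\Lambda^{(p)}_{1,1}(0)=p-1$.
\end{ex}

\subsection{Families of Tango structures}\label{sec:families}

Frobenius pulls every boundary branch back to $r$ times itself. It therefore lifts canonically to maps $\fM\to\fM(r)$ and $\fC\to\fC(r)$. So every prestable curve $C\to B$ determines an $r$-twisted curve $\cC'\to B$, with coarse curve $\Phi^*C$, and a morphism
\[
F:C\longrightarrow\cC'
\]
over $B$. Away from the nodes, $F$ is the relative Frobenius. At a node it is the quotient map $\{xy=\tau\}\to[\{xy=\tau\}/\mu_r]$. It is finite and flat of degree $r$.

The duality trace $F_*\omega_C\to\omega_{\cC'}$ extends $\Car$. It is onto, being dual to the subbundle $\co\subset F_*\co$. Its restriction to $F_*K$ is still onto as long as all $m_i\le r-1$, because $\Car(x^{r-1}dx)$ generates $\omega_{\cC'}$. The kernel
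\[
\cB_\bm=\ker\bigl(F_*K\to\omega_{\cC'}\bigr)
\]
is thus a vector bundle.

\begin{df}
A \emph{Tango structure} on $C\to B$ is a line bundle $L'$ on $\cC'$ with a map $L'\to\cB_\bm$ whose adjoint $a:F^*L'\to K$ is an isomorphism. We denote the stack of prestable curves with a Tango structure by $t:\fT\to\fM$, and its part over $\M_{g,n}$ by $\T_{g,\bm}$.
\end{df}

We recover Definition~\ref{df:smooth} by taking for $\alpha$ a rational section of $L'$.

Let $\fP'\to\fM$ be the smooth stack of admissible bundles $L'$ on $\cC'$. Put $M=K\otimes F^*L'^{-1}$ and $\cG=R\pi_*(\cB_\bm\otimes L'^{-1})$. There is an exact triangle
\begin{equation}\label{eq:triangle}
\cG\longrightarrow R\pi_*M\longrightarrow R\pi_*(\omega_{\cC'}\otimes L'^{-1}).
\end{equation}
Since $M$ has multidegree zero, $\fT$ is the stack of nonzero vectors in $H^0(\cG)$. Locally $\cG=[G_0\to G_1]$, and $\fT$ is the zero locus of a section of $G_1$ on $G_0\smallsetminus0$. Thus $\cG^\vee$ is a perfect obstruction theory for $\fT\to\fP'$. Composing its virtual pull-back with the smooth pull-back to $\fP'$, we obtain a bivariant operation $t^!$. It changes dimension by $(g-1)+\chi(\cG)=-D$. We put $[\T_{g,\bm}]^\vir=t^![\M_{g,n}]$.

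When $n\ge1$ there is a global equation. Let $P'\to B$ parametrize admissible $L'$ with an isomorphism $z_1^*L'\cong z_1^*K$. Define $H$ and $v$ on $P'$ from $M$ as in Section~\ref{sec:twisted}, and put $E'=R\pi_*L'$.

\begin{lm}\label{lm:equation}
On $P'$ there are a vector bundle $N$ of rank $g+D$, a section $\xi$ of $N$, and a map $u:N\to H$, with the following properties.
\begin{enumerate}
\item $u\xi=v$.
\item $\fT\times_\fM B=Z(\xi)$, and $t^![B]=e(N,\xi)[P']$.
\item $E'=[H^\vee\xrightarrow{u^\vee}N^\vee]$, and a section $s'$ of $L'$ corresponds to the functional $\dot a\mapsto\int\dot a\,F^*s'$ on $H$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\bm^+=(m_1+1,m_2,\dots,m_n)$. As $m_1+1\le r-1$, we have exact sequences
\begin{gather*}
0\to\cB_{\bm^+}\otimes L'^{-1}\to F_*\bigl(M(-z_1)\bigr)\to\omega_{\cC'}\otimes L'^{-1}\to0,\\
0\to\cB_{\bm^+}\otimes L'^{-1}\to\cB_\bm\otimes L'^{-1}\to M|_{z_1}\to0.
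\end{gather*}
Their first term has no sections on any fiber, so its $R^1\pi_*$ is a vector bundle $N$. The first sequence gives $R\pi_*(\omega_{\cC'}\otimes L'^{-1})=[N\xrightarrow{u}H]$. Serre duality and the compatibility of traces then give (3) and the rank of $N$. The second sequence gives $\cG=[\co\xrightarrow{\xi}N]$, and (1) holds by naturality of the coboundary. Finally, $\fP'\times_\fM B=P'\times B\mathbb G_m$, and $\mathbb G_m$ acts on $\cG$ with weight $-1$. Hence $\fT\times_\fM B=\PP(\cG)$, with its obstruction theory. This is (2).
\end{proof}

Suppose that $C$ is the coarse curve of an $r$-twisted curve $\cC\to B$, and that a root $\lambda$ is given. The composite $\fM(r)\to\fM\to\fM(r)$ is Frobenius, and likewise for $\fC(r)$. So $\cC'=\Phi^*\cC$ and $P'=\Phi^*P$, and $\cC\to C\to\cC'$ is the relative Frobenius. The relative Frobenius $\phi:P\to P'$ is finite and flat of degree $r^g$, and
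\begin{equation}\label{eq:phi}
F^*\phi^*L'=L^r,\qquad \phi^*E'=\Phi^*R\pi_*L.
\end{equation}
In particular, $M$, $H$ and $v$ on $P'$ pull back to their namesakes on $P$.

\begin{prop}
The morphism $t$ is representable and finite.
\end{prop}

\begin{proof}
The assertion is local in the flat topology, and a marking with $m=0$ does not affect Tango structures. So we may assume that $n\ge1$ and that $\cC$ and $\lambda$ exist. Then $Z(\xi)$ is closed in $Z(v)\subset P'$. The latter is separated and is the image of $S$, which is finite over $B$.
\end{proof}

\subsection{Stabilization}

Spin structures on a prestable curve have more automorphisms than those on its stabilization \cite[Remark 2.17]{JKV}. For Tango structures there is no such difference.

\begin{prop}\label{prop:stab}
If $2g-2+n>0$, then $\fT\cong\fM\times_{\M_{g,n}}\T_{g,\bm}$, compatibly with the obstruction theories.
\end{prop}

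\begin{proof}
Let $c:C_1\to C$ be the stabilization of the universal curve over $\fM$. We mark objects on $C_1$ with the subscript $1$. Under the map of universal curves, the preimage of the boundary lies in the boundary. So this map lifts to the root stacks and gives $c':\cC_1'\to\cC'$ with $c'F=Fc$.

The natural map $c^*K\to K_1$ vanishes on a boundary divisor $\Delta$, supported on the contracted components. Its root gives a line bundle $\co(\Delta/r)$ on $\cC_1'$, with a section, such that $F^*\co(\Delta/r)=\co(\Delta)$. Put $L_1'=c'^*L'\otimes\co(\Delta/r)$, so that $M_1=c^*M$. Contraction changes neither $J$ nor $H_1(\Gamma,\ZZ/r)$. Hence $L'\mapsto L_1'$ is an isomorphism on the geometric fibers of the two smooth stacks of admissible bundles, and so is an isomorphism.

It remains to identify $\cG$ with $\cG_1$. By duality, the second arrow of \eqref{eq:triangle} is the pairing
\[
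R\pi_*M\otimes R\pi_*L'\to R\pi_*\omega_C\to\co[-1],
\]
which is compatible with pull-back by $c$. Also $R\pi_*M=R\pi_*M_1$. So it suffices to show that $R\pi_*L'\to R\pi_*L_1'$ is an isomorphism at each geometric point.

\'Etale locally, $c$ is a composite of contractions that collapse one component of the given fiber at a time, and the construction above is compatible with composition. We may thus assume that one rational component $R$ is contracted. It has at most two special points. The space $H^1(R,L_1')$ is dual to the space of sections of $\omega_{\cC_1'}\otimes L_1'^{-1}$ on $R$ that vanish at the nodes. Since $m_i\le r-1$, these pull back under $F$ to sections of $\omega_{C_1}(\sum z_i)^{r-1}|_R$ that vanish at the nodes. This bundle has degree at most zero, so $H^1(R,L_1')=0$.

Pushing forward to the coarse curves, we get $R^1c_*L_1'=0$. The map $L'\to c_*L_1'$ is injective, because its source is torsion-free and it is generically an isomorphism. Both sheaves have Euler characteristic $-D$, so the map is an isomorphism.
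\end{proof}

\subsection{Smoothness for prime order}

The next theorem is essentially due to Wakabayashi \cite{Wa}, who works with logarithmic connections. We give a proof from our definition.

\begin{thm}\label{thm:smooth}
If $r=p$, then $\fT$ is smooth of dimension $3g-3+n-D$, and the singular curves form a normal crossings divisor in it. In particular, $[\T_{g,\bm}]^\vir=[\T_{g,\bm}]$.
\end{thm}

\begin{proof}
We show that the local equation of $\fT$ is a submersion, even over a fixed boundary stratum of $\fM$. Along the fibers of $G_0$, its derivative has cokernel $H^1(\mathcal Hom(L',\cB_\bm))$. So it suffices to realize every element of this group as the obstruction to extending $L'\to\cB_\bm$ over a locally trivial deformation of the pointed curve.

Let $\Theta=\omega_C(\sum z_i)^{-1}$. Choose an affine cover whose overlaps avoid the nodes and markings, and reglue the trivial deformations by $1+\varepsilon\vartheta$, for a cocycle $\vartheta$ with values in $\Theta$. These automorphisms fix $p$-th powers. So $\cC'$ deforms trivially, and we keep $L'$ constant. The obstruction is the image of $\vartheta$ under the Lie derivative
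\[
F_*\Theta\longrightarrow\mathcal Hom(L',\cB_\bm),\qquad
\vartheta\longmapsto\bigl(\alpha\mapsto d(\iota_\vartheta\alpha)\bigr).
\]
We claim that this is a well-defined surjection of coherent sheaves on the coarse curve of $\cC'$. It is then onto on $H^1$, which proves the theorem.

The target consists of the functions $w$ on $C$ with $\Car(w\alpha)=0$ for all local sections $\alpha$ of $L'$. At an unmarked smooth point, the claim holds because the kernel of $\Car$ is the image of $d$. At a marking or a node, $\Theta$ is generated by $\theta=x\partial_x$ or $\theta=x\partial_x-y\partial_y$, respectively. On a punctured neighborhood, $L'$ is generated by $x^jw_0\,dx/x$, for an integer $j$ and a unit $w_0$. (On the second branch of a node, read $x$ as $y^{-1}$.) The map is
\[
f\theta\longmapsto w_0^{-1}(\theta+j)(w_0f).
\]
The condition on $w$ says that $w_0w$ has no component of $\theta$-eigenvalue $-j$. As $\theta^p=\theta$, this says exactly that $w_0w$ lies in the image of $\theta+j$.
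\end{proof}

For $k\ge2$ the stack $\fT$ can have excess dimension, since $\Car$ kills every exact differential. The virtual class is then needed.

\section{Witten's Class in Mixed Characteristic}

The goal of this section is the case of \eqref{eq:main} in which $V$ is a point.

\begin{thm}\label{thm:point}
Let $r$ be a power of $p$, and let $2g-2+n>0$. In $A^D(\M_{g,n}\otimes\FF_p)$ we have
\[
t_*[\T_{g,\bm}]^\vir=r^D\Lr_{g,n}(\bm).
\]
\end{thm}

The map $\sigma$ of Section~\ref{sec:witten} vanishes modulo $p$. It is the derivative of $\int as^r$ with respect to $s$. We shall use instead the derivative with respect to $a$, which is onto in every characteristic.

\subsection{A class over $\ZZ_{(p)}$}\label{sec:gamma}

In this subsection and the next, $r$ and $p$ are arbitrary, and $n\ge1$. The stack of stable $r$-twisted curves over $\ZZ_{(p)}$ with an $r$-th root $\lambda$ of $z_1^*K$ is proper and has finite diagonal. So it has a finite cover by a scheme \cite[Theorem 2.7]{EHKV}. Let $B$ be a dominant irreducible component of such a cover, with its reduced structure. It is projective and flat over $\ZZ_{(p)}$, and has some degree $d$ over $\M_{g,n}$. Form $P$, $H$, $v$ and $S$ over $B$ as in Section~\ref{sec:twisted}, and put $E=R\pi_*L$ on $P$.

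On $\PP(E)$, multiplication by $s^r$ maps $M$ to $\omega\otimes\co(r)$. This gives
\[
\sigma_H:H\to R^1\pi_*M\to\co(r),\qquad \dot a\mapsto\int\dot a\,s^r.
\]
The fibers of the curve are reduced, so $s^r\ne0$ on each of them. By Serre duality, $\sigma_H$ is onto. Let $\Omega$ be its kernel. The image of $v$ in $R^1\pi_*M$ is zero, so $v$ is a section of $\Omega$. Define
\begin{equation}\label{eq:gamma}
\gamma=(-1)^D\Bigl(c_D(-E)\cap e(H,v)[P]-r\,\rho_*\,e(\Omega,v)[\PP(E)]^\vir\Bigr).
\end{equation}
This formula gives classes $\gamma_\QQ$ and $\gamma_{\FF_p}$ on the two fibers of $S$, and the second is the specialization of the first.

\subsection{The generic fiber}

The next formula is in the spirit of \cite{Po,CJRS}.

\begin{prop}\label{prop:generic}
The push-forward of $\gamma_\QQ$ to $\M_{g,n}$ is $d\,r^g\Lr_{g,n}(\bm)$.
\end{prop}

\begin{proof}
We work over $\QQ$. The map $S\to\M^{1/r}_{g,\bm}$ has degree $dr$. So it suffices to prove that $(-1)^D\gamma$ equals the class $0^!_\sigma[C_XA_0]$ formed over $S$.

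Write $E=[A_0\xrightarrow{\delta}A_1]$ on $P$, with $[\co\xrightarrow{1}\co]$ as a direct summand. Let $Y=\PP(A_0)$, and let $Z\subset Y$ be the zero scheme of $(\delta s,v)$, with ideal $I$. Then $Z$ is nowhere dense in $Y_S=Y\times_PS$. On $Z$ we have, besides $\sigma_H$, the map
\[
\sigma_A:A_1(1)\to\co(r),\qquad\dot s\mapsto\int r\,a\,s^{r-1}\dot s.
\]
It is onto because $r$ is invertible.

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:swap}
e(\Omega,v)[\PP(E)]^\vir=0^!_{\ker\sigma_A}[C_ZY_S].
\end{equation}
Work first over an affine open subset of $Y$. Modulo $I^2$, the sections $\delta s$ and $v$ represent the obstructions to extending $s$ and $a$ to the first infinitesimal neighborhood of $Z$. By the Leibniz rule, $\sigma_A(\delta s)+\sigma_H(v)$ is the obstruction to extending the differential $as^r$. It vanishes, because $\pi_*\omega$ is locally free and commutes with base change.

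By Jouanolou's device, we may replace $Y$ by an affine scheme that is a torsor under a vector bundle over it. This does not change the Chow groups involved. Extend $\sigma_A$ and $\sigma_H$ from $Z$ to $Y$. The sum $\sigma_A(\delta s)+\sigma_H(v)$ lies in $I^2(r)$, and the components of $(\delta s,v)$ generate $I$. So we can make the sum zero by changing the extensions by terms in $I$. Both extensions are onto near $Z$.

Now $(\delta s,v)$ is a section of the bundle $U=\ker(\sigma_A+\sigma_H)$, and there are exact sequences
\[
0\to\ker\sigma_H\to U\to A_1(1)\to0,\qquad 0\to\ker\sigma_A\to U\to H\to0.
\]
Apply \eqref{eq:whitney} to each of them. A localized Euler class depends only on the embedding of the normal cone over $Z$, so the choice of extensions is immaterial. The first sequence gives the left side of \eqref{eq:swap}. The second gives the right side, since $e(H,v)[Y]=[Y_S]$.

\textbf{Step 2.} Let $\widehat Y$ be the blow-up of $Y_S$ along $Z$, let $\Delta$ be its exceptional divisor, and let $h=c_1(\co(1))$. The section $\delta s$ spans a line subbundle $\cN=\co(\Delta)(-1)$ of $A_1$. Over $\Delta$, it lies in $A_1'=\ker(A_1\to\co(r-1))$. For a formal Chern class $w$, put
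\begin{align*}
f_0(w)&=c_{\mathrm{top}}(A_1\otimes w)\cap[\widehat Y],\\
f_1(w)&=c_{\mathrm{top}}\bigl((A_1/\cN)\otimes w\bigr)\cap[\widehat Y],\\
f_2(w)&=c_{\mathrm{top}}\bigl((A_1'/\cN)\otimes w\bigr)\cap[\Delta].
\end{align*}
The class \eqref{eq:swap} is the push-forward of $f_2(h)$.

The total space of $\co_{\widehat Y}(-1)$ is proper and birational over $A_0|_S$. On it, the preimage of $X$ is the Cartier divisor that is the sum of the zero section $\widehat Y$ and the preimage of $\Delta$. Its normal cone is the restriction of $\cN$. The first summand contributes $f_1(0)$ to $0^!_\sigma[C_XA_0]$. On the second, $\sigma$ vanishes to order $r-1$ along the zero section, so it contributes $-(r-1)f_2(0)$.

The Whitney formula gives
\[
f_0(w)=(w-h+\Delta)f_1(w),\qquad \Delta\cdot f_1(w)=(w+(r-1)h)f_2(w).
\]
Therefore $(w-h)\bigl(f_1(w)+f_2(w)\bigr)=f_0(w)-rhf_2(w)$. Subtract the same identity at $w=h$, cancel the monic polynomial $w-h$, and set $w=0$. The result is
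\[
f_1(0)-(r-1)f_2(0)=\frac{f_0(h)-f_0(0)}{h}-rf_2(h).
\]
The fraction, read as a polynomial in $h$, pushes forward to
\[
\sum_ic_i(A_1)c_{D-i}(-A_0)\cap[S]=c_D(-E)\cap[S].
\]
Comparing with \eqref{eq:gamma} finishes the proof.
\end{proof}

\subsection{The linear case}

When the exponent $r$ is replaced by $1$, the expression \eqref{eq:gamma} is a localized Euler class. This is a projective form of the idea behind the stable maps with fields of Chang and Li \cite{CL}.

\begin{lm}\label{lm:linear}
Let $u:N\to H$ be a map of vector bundles on a scheme $X$ of pure dimension over a field, with $D=\rk N-\rk H\ge0$. Let $\xi$ be a section of $N$, and put $v=u\xi$ and $E'=[H^\vee\to N^\vee]$. On $\PP(E')$, the section $v$ lies in the kernel $\Omega'$ of the tautological map $H\to\co(1)$. In $A_*(Z(v))$ we have
\[
e(N,\xi)[X]=(-1)^D\Bigl(c_D(-E')\cap e(H,v)[X]-\rho_*\,e(\Omega',v)[\PP(E')]^\vir\Bigr).
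\]
\end{lm}

\begin{proof}
The composite $N\to H\to\co(1)$ vanishes on $\PP(E')$, which gives the first assertion. The formula is clear if $H=0$, so assume $H\ne0$.

Both sides commute with flat pull-back, and with the Gysin map along the section $(u,\xi)$ of $\mathcal Hom(N,H)\oplus N$. So it suffices to treat the universal case. There $N$ and $H$ are vector spaces, $X=\operatorname{Hom}(N,H)\times N$, and Chow groups are equivariant for $GL(N)\times GL(H)$ \cite{EG}. The Chow ring $A$ of $X$ is the polynomial ring in the Chern classes of $N$ and $H$.

We claim that $A_*(Z(v))\to A$ is injective. Both $X\smallsetminus Z(\xi)$ and $Z(v)\smallsetminus Z(\xi)$ are vector bundles over $N\smallsetminus0$, with Chow group $A/(e(N))$. The push-forward between them is multiplication by $e(H)$, which is injective. So a class in the kernel comes from $A_*(Z(\xi))\cong A$. There the push-forward to $X$ is multiplication by $e(N)$, which is also injective. This proves the claim.

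It remains to check the formula in $A$. Let $\alpha_i$ and $\beta_j$ be the Chern roots of $H^\vee$ and $N^\vee$. We have $h\,e(\Omega')=e(H)$, so the residue formula for a projective bundle gives
\begin{align*}
\rho_*\bigl(e(\Omega')\,e(N^\vee(1))\bigr)
&=e(H)\sum_i\operatorname*{Res}_{h=-\alpha_i}\frac{\prod_j(h+\beta_j)}{\prod_l(h+\alpha_l)}\,\frac{dh}{h}\\
&=e(H)\,c_D(-E')-(-1)^De(N).
\end{align*}
The two terms in the last line come from the poles at infinity and at zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}}

Assume first that $n\ge1$, and work over the special fiber $B_0$ of $B$. By \eqref{eq:phi}, there is a map
\[
\PP(E)\xrightarrow{\ \mathrm{Fr}\ }\PP(\phi^*E')\longrightarrow\PP(E').
\]
It sends $s$ to a section $s'$ with $F^*s'=s^r$. By Lemma~\ref{lm:equation}(3), it pulls $(\Omega',v)$ back to $(\Omega,v)$.

Push \eqref{eq:gamma} forward along $\phi$, which has degree $r^g$. By Lemma~\ref{lm:frob}, the first term acquires the coefficient $r^g\cdot r^{-D}$. The coefficient of the second becomes $r\cdot r^g\cdot r^{-D-1}$, which is the same. Hence
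\[
\phi_*\gamma_{\FF_p}=r^{g-D}(-1)^D\Bigl(c_D(-E')\cap e(H,v)[P']-\rho_*\,e(\Omega',v)[\PP(E')]^\vir\Bigr).
\]
Lemmas~\ref{lm:linear} and~\ref{lm:equation} turn this into
\begin{equation}\label{eq:upstairs}
\phi_*\gamma_{\FF_p}=r^{g-D}\,e(N,\xi)[P']=r^{g-D}\,t^![B_0],
\end{equation}
an equality in the Chow group of the finite $B_0$-scheme $Z(v)\subset P'$.

Now push forward to $\M_{g,n}\otimes\FF_p$. By Proposition~\ref{prop:generic} and specialization, the left side gives $d\,r^g\Lr_{g,n}(\bm)$. The cycle $[B_0]$ has degree $d$, so the right side gives $d\,r^{g-D}t_*[\T_{g,\bm}]^\vir$. This proves the theorem for $n\ge1$.

If $n=0$, add a point with $m_1=0$. Both sides pull back to the corresponding classes on $\M_{g,1}$; for the left side this follows from Proposition~\ref{prop:stab}. The pull-back is injective, as one sees by multiplying by $\psi_1$ and pushing forward. \qed

\begin{rem}
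The map $\phi$ is a universal homeomorphism. So \eqref{eq:upstairs} determines the reduction of $c^{1/r}$ before the spin structure is forgotten. For prime powers $r$, this answers modulo $p$ a question of Pandharipande \cite[Question 19]{Pa}.
\end{rem}

\section{Gromov--Witten Invariants and the Tensor Product Theorem}

\subsection{Stable Tango maps}

Let $V$ be a smooth projective variety over an algebraically closed field of characteristic $p$. We use $\ell$-adic cohomology, and take curve classes $\beta$ in $\ell$-adic homology. The stack $\M_{g,n}(V,\beta)$ is proper, has finite diagonal, and is representable over $\fM$ \cite{AO}. The complex $R\pi_*f^*T_V$ defines its virtual class as usual. The resulting CohFT $\Lambda^V$, and the virtual class itself, are compatible with specialization from characteristic zero \cite{Pom}.

\begin{df}
Let $r$ be a power of $p$. The stack of \emph{stable Tango maps} and its virtual class are
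\[
\T_{g,\bm}(V,\beta)=\M_{g,n}(V,\beta)\times_\fM\fT,\qquad
[\T_{g,\bm}(V,\beta)]^\vir=t^![\M_{g,n}(V,\beta)]^\vir.
\]
For $2g-2+n>0$ and $\gamma_i\in H^\bullet(V)$, the \emph{Tango classes} are
\[
\mathsf T_{g,n,\beta}(\gamma_1\otimes e_{m_1},\dots,\gamma_n\otimes e_{m_n})
=\st_*t_*\Bigl(\prod\ev_i^*\gamma_i\cap[\T_{g,\bm}(V,\beta)]^\vir\Bigr).
\]
\end{df}

Virtual pull-backs commute with each other. So for $r=p$, this is the virtual class defined by $R\pi_*f^*T_V$ over the smooth stack $\fT$. It is the usual construction, with Tango curves in place of curves.

\begin{thm}\label{thm:main}
Let $r$ be a power of $p$, and let $2g-2+n>0$. In $A_*(\M_{g,n}(V,\beta))$ we have
\[
t_*[\T_{g,\bm}(V,\beta)]^\vir=r^D\,\st^*\Lr_{g,n}(\bm)\cap[\M_{g,n}(V,\beta)]^\vir.
\]
The Tango classes form a CohFT over the Novikov ring, with flat identity $1\otimes e_0$. The rescaled classes $r^{-D}\mathsf T_{g,n,\beta}$ form the tensor product $\Lambda^V\otimes\Lr$.
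\end{thm}

\begin{proof}
By Proposition~\ref{prop:stab}, the operational class $t_*t^!$ is pulled back from $\M_{g,n}$. On this smooth Deligne--Mumford stack, an operational class is determined by its value on the fundamental class. By Theorem~\ref{thm:point}, that value is $r^D\Lr_{g,n}(\bm)$. This proves the formula. The projection formula then gives
\[
\mathsf T_{g,n,\beta}(\gamma_1\otimes e_{m_1},\dots,\gamma_n\otimes e_{m_n})
=\Lambda^V_{g,n,\beta}(\gamma_1,\dots,\gamma_n)\cup r^D\Lr_{g,n}(\bm).
\]
Multiplying each class of codimension $D$ by $r^D$ commutes with products and pull-backs. So the classes $r^D\Lr$ form a CohFT with flat identity $e_0$, and the remaining assertions follow.
\end{proof}

The theorem does not require $V$ to lift to characteristic zero. When it does lift, we obtain the following.

\begin{crl}\label{crl:reduction}
Let $V$ be the reduction of a complex variety $V_{\mathbb C}$ in a smooth projective family over a discrete valuation ring. For $r$ a power of $p$ and $2g-2+n>0$, the spin Gromov--Witten invariants of $V_{\mathbb C}$ defined in \cite{JKV} are
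\[
\Bigl\langle\prod_i\tau_{a_i}(\gamma_i\otimes e_{m_i})\Bigr\rangle_{g,\beta}
=r^{-D}\int_{[\T_{g,\bm}(V,\beta)]^\vir}\prod_i\psi_i^{a_i}\,\ev_i^*\gamma_i.
\]
\end{crl}

\begin{proof}
By the proof of \cite[Theorem 4.8]{JKV}, the left side is the integral of $\prod\psi_i^{a_i}\ev_i^*\gamma_i$ over $\st^*\Lr_{g,n}(\bm)\cap[\M_{g,n}(V_{\mathbb C},\beta)]^\vir$. Specialize, and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The case of prime $r$}

Here the virtual numbers become actual ones.

\begin{thm}\label{thm:count}
Let $r=p$ and $n\ge3$. Let $V$ be the quotient of a reductive group by a reduced parabolic subgroup. Let $\Gamma_1,\dots,\Gamma_n$ be general translates of Schubert varieties, with
\[
\sum\operatorname{codim}\Gamma_i=\dim V+\int_\beta c_1(T_V)+n-3-D.
\]
Up to isomorphism, there are finitely many pointed maps $f:(\PP^1,z_1,\dots,z_n)\to V$ of class $\beta$ such that $f(z_i)\in\Gamma_i$ and $\prod(z-z_i)^{m_i}dz$ is exact. Their number, counted with intersection multiplicities, is
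\[
p^D\bigl\langle[\Gamma_1]\otimes e_{m_1},\dots,[\Gamma_n]\otimes e_{m_n}\bigr\rangle_{0,\beta},
\]
where the invariant is that of the corresponding complex homogeneous space. The multiplicities are positive integers.
\end{thm}

\begin{proof}
The bundle $T_V$ is globally generated, so $\M_{0,n}(V,\beta)\to\fM$ is smooth. By Theorem~\ref{thm:smooth}, the stack $\T_{0,\bm}(V,\beta)$ is smooth of the displayed dimension, and the maps with singular domain form a divisor. The complement of this divisor has trivial stabilizers, since $n\ge3$.

In any characteristic, the preimage of a general translate has the expected dimension or is empty \cite{Kl}. Apply this to the evaluation map to $V^n$, on the whole stack and on the divisor. The intersection is finite and avoids the divisor. Now use Example~\ref{ex:line} and Corollary~\ref{crl:reduction}.
\end{proof}

Already for $V$ a point, information passes in both directions.

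\begin{crl}\label{crl:prime}
Let $r=p$ and $2g-2+n>0$.
\begin{enumerate}
\item The class $\Lambda^{(p)}_{g,n}(\bm)$ has nonnegative degree against every product of divisor classes that are nef in characteristic $p$. It is nonzero in cohomology if and only if some smooth curve of genus $g$ has a Tango structure of type $\bm$.
\item Suppose that $\sum m_i=(n-2)p-2$. The number of points of $\mathcal M_{0,n}(\overline\FF_p)$ at which $\prod(z-z_i)^{m_i}dz$ is exact equals
\[
(n-3)!\,\dim\Bigl(\bigotimes_i\operatorname{Sym}^{p-2-m_i}\mathbb C^2\Bigr)^{SL_2}.
\]
\end{enumerate}
\end{crl}

\begin{proof}
By Theorems~\ref{thm:smooth} and~\ref{thm:point}, $p^D\Lambda^{(p)}_{g,n}(\bm)$ specializes to the effective cycle $t_*[\T_{g,\bm}]$, and smooth curves are dense in $\T_{g,\bm}$. This gives (1); for nonvanishing, pair with an ample class. In (2), $D=n-3$, so $\T_{0,\bm}$ is a reduced finite set of smooth curves. Its cardinality is $p^{n-3}\int\Lambda^{(p)}_{0,n}(\bm)$, which is the stated number by \cite[Theorem 2]{PPZ2}.
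\end{proof}

For instance, take $n=p+1$ and all $m_i=p-2$. The number is then $(p-2)!$. The solutions are the orderings of $\PP^1(\FF_p)$ modulo $PGL_2(\FF_p)$, with the exact differential $(z^p-z)^{p-2}dz$.

\subsection{Arbitrary $r$}

\begin{rem}\label{rem:limit}
In genus zero, the equation $\xi$ is a section of a Frobenius pull-back of the bundle $(R^1\pi_*L)^\vee$. The automorphism group $\mu_r$ of a spin structure acts on the $q$-th power Frobenius pull-back with weight $-q$. So a nonzero section can exist only if $r$ divides $q$. Our construction therefore cannot reach any $r$ that is not a prime power.
\end{rem}

One can still argue at one prime at a time.

\begin{prop}
For every $r\ge2$, the class $r^D\Lr_{0,n}(\bm)$ lies in $H^{2D}(\M_{0,n},\ZZ)$.
\end{prop}

\begin{proof}
Fix a prime $p$, and write $r=qr'$ with $q$ a power of $p$ and $p\nmid r'$. In genus zero $H=0$. So in Section~\ref{sec:gamma} we have $P=S=B$, $\PP(E)=\emptyset$ and $\gamma=\pm c_D(-E)$. Modulo $p$, Lemma~\ref{lm:frob} gives $q^D\gamma=\pm c_D(-\Phi^*E)$, where $\Phi$ is the $q$-th power Frobenius.

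As in Section~\ref{sec:families}, the map $\Phi$ on $\fM(r)$ factors through $\fM(r')$. Also, $\Phi^*\lambda$ is an $r'$-th root of $z_1^*K$. Hence $\Phi^*E$ comes from the stack obtained from $\M_{0,n}\otimes\FF_p$ by adjoining $r'$-th roots of the boundary divisors and of $z_1^*K$. Its stabilizers have order prime to $p$, so Chern numbers on it are $p$-integral.

Thus $r^D\Lr_{0,n}(\bm)$ has $p$-integral degree against every product of boundary divisors, for every $p$. These products span the free group $H^\bullet(\M_{0,n},\ZZ)$ \cite{Ke}. The result follows by Poincar\'e duality.
\end{proof}

\section{An Example: Tango Maps to $\PP^1$ in Characteristic Three}

Let $r=3$ and $V=\PP^1$. As in \cite[\S6]{JKV}, write $\tau_{0,1}=1\otimes e_1$ and $\tau_{1,1}=[\mathrm{pt}]\otimes e_1$. There the WDVV equations are used to prove, for $j\ge1$, that
\begin{equation}\label{eq:example}
\bigl\langle\tau_{0,1}^{\,j}\,\tau_{1,1}^{\,2j+1}\bigr\rangle_{0,1}=\frac{j!}{3^j}.
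\end{equation}
We can now obtain this number by counting.

Here $n=3j+1$ and $D=j$. A map of degree one identifies its domain with the target. So $2j+1$ marked points are the roots of a fixed general binary form $A$, and the other $j$ are the roots of an unknown form $Q$. The Tango condition is that the coefficients of $z^2,z^5,\dots,z^{3j-1}$ in $AQ$ vanish. These are $j$ linear equations for $Q\in\PP^j$, so they always have a solution.

The forms of degree $3j+1$ that satisfy this condition make up a $\PP^{2j+1}$, which contains the squarefree form $z^{3j+1}-1$. Hence the pairs $(A,Q)$ that solve the equations form a variety of dimension $2j+1$, and those for which $AQ$ has a multiple root form a variety of smaller dimension. For general $A$, the solution $Q$ is therefore a single reduced point, and $AQ$ is squarefree. Ordering the roots of $Q$ gives $j!$ Tango maps, each of multiplicity one. By Theorem~\ref{thm:count}, this is \eqref{eq:example}.

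In degree two, the recursion of \cite[\S6]{JKV} gives $\langle\tau_{1,1}^{\,7}\rangle_{0,2}=4/9$, and $D=2$. So in characteristic three there are four maps $f:(\PP^1,z_1,\dots,z_7)\to\PP^1$ of degree two, counted with multiplicity, that send the $z_i$ to seven given general points and for which $\prod(z-z_i)\,dz$ is exact.

\end{document}
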